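\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bM}{\mathbb M}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ang}{\langle}{\rangle}

\title{Vanishing first cohomology and strong $1$-boundedness\\ by a comparison of volumes}
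\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shlyakhtenko's theorem that $L(G)$ is strongly $1$-bounded for every finitely presented sofic group $G$ with $\beta_1^{(2)}(G)=0$, and of the underlying criterion for von Neumann algebras whose generators satisfy polynomial relations. We surround separated microstates by disjoint convex sets and add up their volumes. The Fuglede--Kadison determinant in the hypothesis appears as the limit of the ordinary determinants in this count. The argument takes place at a single scale, and uses neither non-microstates free entropy nor covering estimates for Grassmannians.
\end{abstract}

\section{Introduction}

Let $(M,\tau)$ be a \emph{tracial von Neumann algebra}, that is, a von Neumann algebra with a faithful normal tracial state. The basic example is the algebra $L(G)$ of a discrete group $G$. Voiculescu's free entropy dimension \cite{Voi94,Voi96} measures how many tuples of matrices approximate a generating tuple of $M$ in moments. Jung's \emph{strong $1$-boundedness} \cite{Jung07} says that there are few such approximations, in a sense that does not depend on the generators. Hayes \cite{Hayes} expressed it as the finiteness of an invariant $h(M)$, the \emph{$1$-bounded entropy}. The free group factors have $h=\infty$, whereas generators that satisfy enough relations force $h<\infty$. For groups, this principle takes the following form.

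\begin{thm}[Shlyakhtenko \cite{Shl21}]\label{thm:group}
Let $G$ be a finitely presented sofic group with $\beta_1^{(2)}(G)=0$. Then $L(G)$ is strongly $1$-bounded.
\end{thm}

Shlyakhtenko has recently shown that the converse holds for infinite finitely presented sofic groups, and that finite presentation cannot be weakened to finite generation \cite{Shl26}.

Theorem \ref{thm:group} comes from a criterion that goes back to Jung \cite[Theorem 6.9]{Jung16} and Shlyakhtenko \cite[Theorem 2.5]{Shl21}. We prove it in the form given by Hayes, Jekel and Kunnawalkam Elayavalli \cite[Theorem 1.2]{HJK}, together with a bound on $h(M)$.

\begin{thm}\label{thm:main}
Let $x\in M_{\sa}^d$ generate the tracial von Neumann algebra $(M,\tau)$, with $\norm{x}_\infty<R$. Let $f\in\bC\ang{t_1,\dots,t_d}^{\oplus m}$ satisfy $f(x)=0$, and put
\[
D_f(x)=\begin{pmatrix}
x_1\otimes1-1\otimes x_1^{\op}&\cdots&x_d\otimes1-1\otimes x_d^{\op}\\
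\partial_1f(x)&\cdots&\partial_df(x)
\end{pmatrix}.
\]
Write $\mu$ for the spectral measure of $|D_f(x)|$ with respect to $\Tr_d\otimes\tau\otimes\tau$. If
\begin{equation}\label{eq:hyp}
\int_{[0,\infty)}|\log t|\,d\mu(t)<\infty,
\end{equation}
where $\log0=-\infty$, then $M$ is strongly $1$-bounded. More precisely, there is a constant $C$, depending only on $d$, $f$ and $R$, such that
\[
h(M)\le C-\int_{[0,\infty)}\log t\,d\mu(t).
\]
\end{thm}

We take $m$ finite in the proof. The case $m=\infty$, which is allowed in \cite{HJK}, follows at once; see Remark \ref{rem:infinite}.

We know of three earlier proofs of results of this kind. Jung \cite{Jung16} covers the microstate spaces at a decreasing sequence of scales, splits the spectrum of the derivative of $f$ at each scale, and sums the errors. The proof in \cite{HJK} streamlines this iteration, and uses Szarek's covering estimates for Grassmannians \cite{Szarek} to pass between the $L^1$ and $L^2$ norms. Shlyakhtenko's proof \cite{Shl21} is the shortest. It estimates the free Fisher information of a semicircular perturbation of $x$ and integrates over the size of the perturbation. It then returns to microstates through the inequality $\chi\le\chi^*$ of Biane, Capitaine and Guionnet \cite{BCG}, which is a substantial theorem in its own right (see also \cite{JP}).

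Our proof is a packing argument at one scale. Let $X$ run over a separated set of approximate zeros of $f$, and move each $X$ by the vectors $\partial f(X)^*\#W$, where $W$ is small in operator norm. The main observation is that the resulting sets are disjoint, although the bound on $W$ does not shrink with the separation. This is because the Taylor remainder of $f$ is quadratically small in $L^1$, which is exactly what is needed to pair it with $W$. There is thus no conversion between norms and nothing to iterate. The only fact from random matrix theory that we use is that a normalized GUE matrix has norm at most $3$ with probability tending to $1$.

Several ingredients have earlier sources. Lemmas \ref{lem:taylor} and \ref{lem:det} are versions of \cite[Lemmas 3.1 and 3.2]{HJK}, and we include their short proofs. The disjointness argument is modeled on the classical one for normal segments to a set of positive reach \cite[\S4]{Federer}. Packing numbers were compared with volumes of semicircular perturbations in \cite{Jung03}, and the idea of dividing by the size of a unitary orbit underlies \cite{Jung07} and \cite[Proposition A.16]{Hayes}. The deduction of Theorem \ref{thm:group} from Theorem \ref{thm:main} in \S\ref{sec:groups} follows \cite{Shl21,HJK}; like those papers, it relies on the determinant theorem of Elek and Szab\'o \cite{ES05}.

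\section{Background}

\subsection{Norms and non-commutative laws}

For a tuple $z=(z_1,\dots,z_k)$ in a tracial von Neumann algebra, put
\[
\norm{z}_p=\Bigl(\sum_j\tau(|z_j|^p)\Bigr)^{1/p}\quad(p=1,2),\qquad\norm{z}_\infty=\max_j\norm{z_j}.
\]
We give $\bM_n(\bC)$ its normalized trace $\tr_n$ and write $H=\bM_n(\bC)_{\sa}$, leaving $n$ implicit. Then $H^k$ is a real Euclidean space of dimension $kn^2$, with inner product $\ang{W,Z}=\sum_j\tr_n(W_jZ_j)$, and
\[
|\ang{W,Z}|\le\norm{W}_\infty\norm{Z}_1,\qquad\norm{Z}_1\le\sqrt k\,\norm{Z}_2,\qquad\norm{Z}_2\le\sqrt k\,\norm{Z}_\infty.
\]
Adjoints, determinants and distances refer to this Euclidean structure. A set is \emph{$\eps$-separated} if distinct points of it are at distance at least $\eps$.

Let $\bC\ang{t_1,\dots,t_d}$ be the $*$-algebra of polynomials in $d$ non-commuting self-adjoint variables. The \emph{law} of a self-adjoint $d$-tuple $x$ is the functional $\ell_x(p)=\tau(p(x))$ on this algebra. Laws carry the topology of pointwise convergence.

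\subsection{Microstates and $1$-bounded entropy}

Suppose that $x\in M_{\sa}^d$ generates $M$ and that $\norm{x}_\infty<R$. Each neighborhood $\cO$ of $\ell_x$ defines the \emph{microstate spaces}
\[
\Gamma_R^{(n)}(\cO)=\{X\in H^d:\norm{X}_\infty\le R,\ \ell_X\in\cO\}.
\]
These are unions of \emph{orbits} $\{(UX_jU^*)_j:U\text{ unitary}\}$. For $\Omega\subseteq H^d$, let $K_\eps^{\orb}(\Omega)$ be the least number of orbits whose open $\eps$-neighborhoods cover $\Omega$. Define
\[
h_{R,\eps}(x)=\inf_{\cO}\limsup_{n\to\infty}\frac1{n^2}\log K_\eps^{\orb}\bigl(\Gamma_R^{(n)}(\cO)\bigr),
\qquad h(M)=\sup_{0<\eps\le1}h_{R,\eps}(x).
\]
Hayes \cite{Hayes} proved that $h(M)$ depends on neither $x$ nor $R$, and that Jung's strong $1$-boundedness is equivalent to $h(M)<\infty$ \cite[Proposition A.16]{Hayes}. As in \cite{HJK}, we use the latter condition as the working definition.

\section{Proof of Theorem \ref{thm:main}}

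\subsection{Outline of the proof}

We will show, without using \eqref{eq:hyp}, that
\begin{equation}\label{eq:goal}
h_{R,\eps}(x)\le C-\frac12\int\log(\eps^2+t^2)\,d\mu(t)\qquad(0<\eps\le1),
\end{equation}
with $C$ independent of $\eps$. This implies the theorem, because $\frac12\log(\eps^2+t^2)\ge\log t$.

At a microstate $X$, the matrix $D_f(X)$ is built from the derivative $J_X$ of $f$ and the derivative $T_X$ of the conjugation action. Ignore factors of the form $C^{n^2}$. Each point $X$ of an $\eps$-separated set of microstates then occupies a volume $\det(\eps^2+J_X^*J_X)^{1/2}$ of its own inside a fixed ball (Lemma \ref{lem:pack}). The orbit of $X$ contains $\det(1+\eps^{-2}T_X^*T_X)^{1/2}$ such points (Lemma \ref{lem:orbit}). The product of these two numbers is at least $\det(\eps^2+|D_f(X)|^2)^{1/2}$, and this limits the number of orbits.

\subsection{Non-commutative derivatives and Taylor expansion}

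The free difference quotient $\partial_j$ is the linear map that sends a monomial $w$ to $\sum_{w=pt_jq}p\otimes q$. We evaluate tensors by $(p\otimes q)(x)=p(x)\otimes q(x)^{\op}$, and let them act by $(A\otimes B^{\op})\#Z=AZB$. Thus $\partial f(X)\#Z=\sum_j\partial_jf(X)\#Z_j$ is the derivative of $f$ at $X$ in the direction $Z$.

It suffices to prove \eqref{eq:goal} when the entries of $f$ are self-adjoint. Indeed, write $f=p+iq$ with $p,q$ self-adjoint tuples, and let $g=(\sqrt2\,p,\sqrt2\,q)$. Then $g(x)=0$ and $|D_f(x)|^2\le|D_g(x)|^2$. Since the logarithm is operator monotone, \eqref{eq:goal} for $g$ implies \eqref{eq:goal} for $f$.

Assume from now on that $f$ is self-adjoint. It then maps $H^d$ to $H^m$, and for $X\in H^d$ we have real linear maps
\[
J_X\colon H^d\to H^m,\quad J_XZ=\partial f(X)\#Z,
\qquad
T_X\colon H\to H^d,\quad T_XA=(i[A,X_j])_{j=1}^d.
\]
Let $b=b(f)$ be the sum of $|\lambda|\,k^2(1+R)^k$ over all terms $\lambda t_{j_1}\cdots t_{j_k}$ of all entries of $f$.

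\begin{lemm}\label{lem:taylor}
If $X,Y,Z\in H^d$ and $\norm{X}_\infty,\norm{Y}_\infty\le R$, then
\[
\norm{J_XZ}_1\le b\norm{Z}_2,\qquad\norm{f(Y)-f(X)-J_X(Y-X)}_1\le b\norm{Y-X}_2^2.
\]
\end{lemm}

\begin{proof}
Let $w$ be a monomial of degree $k$. Then $\partial w(X)\#Z$ is a sum of $k$ products, each with one factor from $Z$. The second derivative of $s\mapsto w(X+s(Y-X))$ on $[0,1]$ is a sum of $k(k-1)$ products, each with two factors from $Y-X$. All other factors have operator norm at most $R$. Apply H\"older's inequality and Taylor's formula, and sum over the terms of $f$.
\end{proof}

\begin{lemm}\label{lem:det}
Put $\Delta_X=T_XT_X^*+J_X^*J_X$. For each $\eps>0$ there is a neighborhood $\cO$ of $\ell_x$ such that, for all $n$ and all $X\in\Gamma_R^{(n)}(\cO)$,
\[
\norm{f(X)}_1\le\eps^2,\qquad\frac1{n^2}\log\det(\eps^2+\Delta_X)\ge\int\log(\eps^2+t^2)\,d\mu(t)-1.
\]
\end{lemm}

\begin{proof}
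The first condition can be met because $\norm{f(X)}_1\le\sum_k\ell_X(f_k^2)^{1/2}$ and $f(x)=0$.

For the second, note that $T_X^*Z=i\sum_j[X_j,Z_j]$. After its first row is multiplied by $i$, the operator $D_f(X)\#$ on $\bM_n(\bC)^d$ is therefore the complexification of $Z\mapsto(T_X^*Z,J_XZ)$. Hence $|D_f(X)|^2\#$ is the complexification of $\Delta_X$. The operator $Z\mapsto AZB$ on $\bM_n(\bC)$ has trace $n^2\tr_n(A)\tr_n(B)$. So, for a polynomial $\psi$ in one variable, $n^{-2}\Tr\psi(\Delta_X)$ is a fixed linear combination of products $\ell_X(p)\ell_X(q)$, and the same expression in $\ell_x$ equals $\int\psi(t^2)\,d\mu(t)$. The spectra of $\Delta_X$ and $|D_f(x)|^2$ lie in a compact subinterval of $[0,\infty)$ that does not depend on $n$ or $X$. It remains to approximate $s\mapsto\log(\eps^2+s)$ uniformly on this interval by polynomials.
\end{proof}

\subsection{Volumes}

Let $\vol$ be the multiple of Lebesgue measure on $H^k$ for which $\exp(-n^2\norm{Z}_2^2/2)$ is a probability density. A random tuple $S^{(k)}$ with this density consists of $k$ independent GUE matrices, normalized so that their norms tend to $2$ in probability as $n\to\infty$ (see \cite[Chapters 2 and 3]{AGZ}). For the rest of this section, we take $n$ so large that
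\begin{equation}\label{eq:gue}
\mathbb P\bigl(\norm{S^{(l)}}_\infty\le3\bigr)\ge\tfrac12\qquad\text{for }l\le m+d.
\end{equation}

\begin{lemm}\label{lem:vol}
Let $Q$ be a positive definite operator on $H^k$, and let $L\colon H^l\to H^k$ be linear and onto, with $l\le m+d$. Then
\begin{align}
\vol\{Z:\ang{QZ,Z}\le r^2\}&\le e^{n^2r^2/2}\det(Q)^{-1/2},\label{eq:upper}\\
\vol\{LW:\norm{W}_\infty\le3\}&\ge\tfrac12\det(LL^*)^{1/2}.\label{eq:lower}
\end{align}
\end{lemm}

\begin{proof}
The density of $S^{(k)}$ is at least $e^{-n^2r^2/2}$ on the ball of radius $r$ about $0$. This gives \eqref{eq:upper} for $Q=1$, and a linear change of variables gives the general case. The Gaussian vector $LS^{(l)}$ has the same distribution as $(LL^*)^{1/2}S^{(k)}$, so its density is at most $\det(LL^*)^{-1/2}$. By \eqref{eq:gue}, it lies in the set in \eqref{eq:lower} with probability at least $1/2$.
\end{proof}

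\subsection{Packing the microstate space}

The next lemma is the main step.

\begin{lemm}\label{lem:pack}
Let $0<\eps\le1$, and let $\cY\subseteq H^d$ be an $\eps$-separated set whose points satisfy $\norm{X}_\infty\le R$ and $\norm{f(X)}_1\le\eps^2$. Then
\[
\sum_{X\in\cY}\det(\eps^2+J_X^*J_X)^{1/2}\le C_1^{n^2},
\]
where $C_1$ depends only on $d$, $R$ and an upper bound for $b$.
\end{lemm}

\begin{proof}
Let $L_X\colon H^{m+d}\to H^d$ be the adjoint of $Z\mapsto(J_XZ,\eps Z)$, so that $L_XL_X^*=\eps^2+J_X^*J_X$. Put $a=b+2+\sqrt d$ and
\[
E_X=\Bigl\{X+\frac1{9a}L_XW:\norm{W}_\infty\le3\Bigr\}\qquad(X\in\cY).
\]

We claim that these sets are disjoint. Let $X,Y\in\cY$ be distinct. Since $\eps\le\norm{Y-X}_2$, Lemma \ref{lem:taylor} gives
\[
\norm{L_X^*(Y-X)}_1\le b\norm{Y-X}_2^2+2\eps^2+\eps\sqrt d\,\norm{Y-X}_2\le a\norm{Y-X}_2^2.
\]
Pairing with $W$, we find that
\[
\ang{Z-X,Y-X}\le\tfrac13\norm{Y-X}_2^2\qquad\text{for all }Z\in E_X.
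\]
If $Z$ also belonged to $E_Y$, then $\ang{Y-Z,Y-X}\le\frac13\norm{Y-X}_2^2$ by symmetry. This is impossible, since the two left sides add up to $\norm{Y-X}_2^2$.

By Lemma \ref{lem:taylor} again, $\norm{L_X^*Z}_1\le a\norm{Z}_2$ for all $Z$, and hence $\norm{L_XW}_2\le a\norm{W}_\infty$. So every $E_X$ lies in the ball of radius $r=R\sqrt d+1$ about $0$. Lemma \ref{lem:vol} now yields
\[
\tfrac12(9a)^{-dn^2}\sum_{X\in\cY}\det(\eps^2+J_X^*J_X)^{1/2}\le\sum_{X\in\cY}\vol(E_X)\le e^{n^2r^2/2}.
\]
We may take $C_1=2(9a)^de^{r^2/2}$.
\end{proof}

\subsection{Packing a unitary orbit}

\begin{lemm}\label{lem:orbit}
For $X\in H^d$ and $\eps>0$, the orbit of $X$ contains an $\eps$-separated set $\cY_X$ with
\[
|\cY_X|\ge C_2^{-n^2}\det(1+\eps^{-2}T_X^*T_X)^{1/2},\qquad C_2=60e.
\]
\end{lemm}

\begin{proof}
Put $Q=1+\eps^{-2}T_X^*T_X$ and $\cB=\{A\in H:\norm{A}_\infty\le1/5\}$, and write $X^A=e^{iA}Xe^{-iA}$. Let $\cY_X$ be a maximal $\eps$-separated subset of $\{X^A:A\in\cB\}$. Then $\cB$ is covered by $|\cY_X|$ sets of the form
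\[
\cN_B=\{A\in\cB:\norm{X^A-X^B}_2\le\eps\},\qquad B\in\cB.
\]
By \eqref{eq:lower}, $\vol(\cB)\ge\frac12\,15^{-n^2}$. It is therefore enough to show that $\vol(\cN_B)\le(2e)^{n^2}\det(Q)^{-1/2}$.

Fix $B$, and define $\phi\colon\cB\to H$ by $\phi(A)=\im(e^{-iB}e^{iA})$, where $\im U=(U-U^*)/2i$. For $A,A'\in\cB$ we have $\norm{A^k-(A')^k}_2\le k5^{1-k}\norm{A-A'}_2$. The exponential series and the bound $\norm{e^{-iB}-1}_\infty\le1/5$ then give
\[
\norm{e^{-iB}(e^{iA}-e^{iA'})-i(A-A')}_2\le\bigl(e^{1/5}-1+\tfrac15\bigr)\norm{A-A'}_2\le\tfrac12\norm{A-A'}_2.
\]
Taking imaginary parts, we get $\norm{\phi(A)-\phi(A')}_2\ge\frac12\norm{A-A'}_2$. Thus $\phi$ has a $2$-Lipschitz inverse, and $\vol(\cN_B)\le2^{n^2}\vol(\phi(\cN_B))$.

If $A\in\cN_B$ and $U=e^{-iB}e^{iA}$, then
\[
\norm{[U^*,X]}_2=\norm{[U,X]}_2=\norm{X^A-X^B}_2\le\eps.
\]
Hence $\norm{T_X\phi(A)}_2\le\eps$. Also $\norm{\phi(A)}_2\le1$, so $\ang{Q\phi(A),\phi(A)}\le2$. By \eqref{eq:upper}, we conclude that $\vol(\phi(\cN_B))\le e^{n^2}\det(Q)^{-1/2}$.
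\end{proof}

\subsection{Combination of the estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\eps\le1$ and put $P_X=\eps^2+J_X^*J_X$. Since $f$ commutes with unitary conjugation, $\det(P_X)$ is constant on each orbit. The identity $\det(1+AB)=\det(1+BA)$ and the inequality $P_X^{-1}\le\eps^{-2}$ give
\begin{equation}\label{eq:split}
\det(\eps^2+\Delta_X)=\det(P_X)\det(1+T_X^*P_X^{-1}T_X)\le\det(P_X)\det(1+\eps^{-2}T_X^*T_X).
\end{equation}

Take $\cO$ from Lemma \ref{lem:det}. Choose a maximal set $\cX\subseteq\Gamma_R^{(n)}(\cO)$ of points whose orbits are at mutual distance at least $\eps$. By maximality, $K_\eps^{\orb}(\Gamma_R^{(n)}(\cO))\le|\cX|$. The disjoint union $\cY=\bigcup_{X\in\cX}\cY_X$ is an $\eps$-separated subset of $\Gamma_R^{(n)}(\cO)$. Applying \eqref{eq:split} with Lemma \ref{lem:orbit}, and then Lemma \ref{lem:pack}, we obtain
\[
\sum_{X\in\cX}\det(\eps^2+\Delta_X)^{1/2}
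\le C_2^{n^2}\sum_{X\in\cX}|\cY_X|\det(P_X)^{1/2}
=C_2^{n^2}\sum_{Y\in\cY}\det(P_Y)^{1/2}
\le(C_1C_2)^{n^2}.
\]
Lemma \ref{lem:det} bounds each term on the left from below. Hence, for all large $n$,
\[
\frac1{n^2}\log|\cX|\le\log(C_1C_2)+\frac12-\frac12\int\log(\eps^2+t^2)\,d\mu(t).
\]
This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\begin{rem}\label{rem:infinite}
When $m=\infty$, an element of the direct sum $\bC\ang{t_1,\dots,t_d}^{\oplus m}$ still has only finitely many nonzero entries, so nothing changes. The theorem also holds for any infinite sequence $f$ of relations with $b(f)<\infty$. Indeed, passing to real and imaginary parts multiplies $b$ by at most $2\sqrt2$, so \eqref{eq:goal} holds with the same $C$ for all truncations $f^{(k)}=(f_1,\dots,f_k)$. Since $|D_{f^{(k)}}(x)|^2\to|D_f(x)|^2$ in norm, we may let $k\to\infty$ for each fixed $\eps$.
\end{rem}

\begin{rem}
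Lemma \ref{lem:pack} also gives the $\alpha$-boundedness theorems of \cite{Jung16,Shl21}, which concern coverings by balls instead of neighborhoods of orbits. Let $\nu$ be the spectral measure of $|\partial f(x)|$, let $\alpha=\nu(\{0\})$, and assume that $I=\int_{(0,\infty)}\log t\,d\nu(t)$ is finite. Lemma \ref{lem:det} holds, with the same proof, for $J_X^*J_X$ and $\nu$ in place of $\Delta_X$ and $\mu$. So, for suitable $\cO$ and all large $n$, every $\eps$-separated set $\cY\subseteq\Gamma_R^{(n)}(\cO)$ satisfies
\[
\frac1{n^2}\log|\cY|\le C-\frac12\int\log(\eps^2+t^2)\,d\nu(t)\le\alpha\log\frac1\eps+C-I.
\]
Thus $x$ is $\alpha$-bounded.
\end{rem}

\section{Application to $L^2$-invariants of sofic groups}\label{sec:groups}

For a group, hypothesis \eqref{eq:hyp} has two parts. The vanishing of $\beta_1^{(2)}(G)$ rules out an atom of $\mu$ at $0$ (\S\ref{sec:cocycles}), and soficity makes the logarithm integrable on $(0,\infty)$ (\S\ref{sec:sofic}).

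\subsection{Cocycles, derivations, and the kernel of $D_f$}\label{sec:cocycles}

Let $\pi$ be a unitary representation of $G$. A \emph{cocycle} is a map $c$ from $G$ to the space of $\pi$ with $c(gh)=c(g)+\pi(g)c(h)$. It is \emph{inner} if $c(g)=\pi(g)\zeta-\zeta$ for some vector $\zeta$. For finitely generated $G$, the condition $\beta_1^{(2)}(G)=0$ says that every cocycle for the regular representation is a pointwise limit of inner cocycles (see \cite{BV}). The same then holds for every multiple of the regular representation, as one sees by projecting onto finitely many summands.

Let $G=\ang{g_1,\dots,g_s\mid w_1,\dots,w_l}$, $M=L(G)$ and $d=2s$. Define $x\in M_{\sa}^d$ by $g_j=x_{2j-1}+ix_{2j}$, and put $u_j=t_{2j-1}+it_{2j}$. Let $f$ consist of the polynomials
\[
u_ju_j^*-1,\quad u_j^*u_j-1\quad(1\le j\le s),\qquad w_k(u)-1\quad(1\le k\le l),
\]
where $w_k(u)$ is obtained by substituting $u_j$ for $g_j$ and $u_j^*$ for $g_j^{-1}$. The elements $u_j,u_j^*$ freely generate the algebra $\bC\ang{t_1,\dots,t_d}$. Hence evaluation at $x$ identifies $\bC[G]$ with the quotient of this algebra by the two-sided ideal generated by the entries of $f$.

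\begin{lemm}\label{lem:injective}
If $\beta_1^{(2)}(G)=0$, then $D_f(x)$ is injective, so that $\mu(\{0\})=0$.
\end{lemm}

\begin{proof}
View $\cK=L^2(M\mathbin{\overline\otimes}M^{\op})=\ell^2(G\times G^{\op})$ as an $M$-bimodule by $y\zeta z=(y\otimes z^{\op})\zeta$. Suppose that $\xi\in\cK^d$ and $D_f(x)\xi=0$. The map $\delta(p)=\sum_j\partial_jp(x)\xi_j$ satisfies
\[
\delta(pq)=p(x)\delta(q)+\delta(p)q(x).
\]
Both $\delta$ and evaluation at $x$ vanish on the entries of $f$, so $\delta$ vanishes on the ideal they generate. It thus descends to a derivation $\delta\colon\bC[G]\to\cK$ with $\delta(x_j)=\xi_j$.

Now $c(g)=\delta(g)g^{-1}$ is a cocycle for $\pi(g)\zeta=g\zeta g^{-1}$. This representation permutes the standard basis of $\cK$ freely, so it is a multiple of the regular representation. There are therefore vectors $\zeta_k\in\cK$ with $\delta(g)=\lim_k(g\zeta_k-\zeta_kg)$ for all $g\in G$. By linearity, $\xi_j=\lim_k(x_j\otimes1-1\otimes x_j^{\op})\zeta_k$. The first row of the equation $D_f(x)\xi=0$ then gives
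\[
\sum_j\norm{\xi_j}^2=\lim_k\Bigl\langle\sum_j(x_j\otimes1-1\otimes x_j^{\op})\xi_j,\ \zeta_k\Bigr\rangle=0.\qedhere
\]
\end{proof}

\subsection{Soficity and the determinant}\label{sec:sofic}

\begin{thm}[Elek--Szab\'o {\cite[Theorem 5]{ES05}}]\label{thm:ES}
Let $\Lambda$ be a sofic group and $A$ a finite matrix over $\bZ[\Lambda]$. Then the spectral measure $\mu_{|A|}$ of $|A|$ with respect to $\Tr\otimes\tau$ satisfies $\int_{(0,\infty)}\log t\,d\mu_{|A|}(t)\ge0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Take $x$ and $f$ as in \S\ref{sec:cocycles}. The group $\Lambda=G\times G^{\op}$ is a product of sofic groups and hence sofic \cite{ES06}. The entries of $D_f(x)$ lie in $\bQ(i)[\Lambda]$, so $ND_f(x)=A+iB$ for some positive integer $N$ and some matrices $A,B$ over $\bZ[\Lambda]$. The matrix
\[
\begin{pmatrix}A&-B\\B&A\end{pmatrix}
\]
has entries in $\bZ[\Lambda]$ and is unitarily equivalent to $(A+iB)\oplus(A-iB)$. The spectral measures involved have compact support, so Theorem \ref{thm:ES} gives $\int_{(0,\infty)}|\log t|\,d\mu(t)<\infty$. Together with Lemma \ref{lem:injective}, this is \eqref{eq:hyp}. By Theorem \ref{thm:main}, $L(G)$ is strongly $1$-bounded.
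\end{proof}

\end{document}
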